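\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{problem}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\dbot}{d_{\mathrm{bot}}}

\title[Nonorientable surfaces and L-spaces]{Nonorientable surfaces, L-spaces, and correction terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Heegaard Floer homology does not determine the $\Z_2$-Thurston norm of an L-space. For every $n\ge 2$ we construct $n+1$ irreducible L-spaces with isomorphic Heegaard Floer homology in which the least genus of a nonorientable surface is $n,n+4,\dots,5n$. Thus the correction term bound of Ni and Wu, which is sharp for lens spaces, can miss the minimal genus in an L-space by an arbitrarily large amount. The same holds for Turaev's minimal rational genus function, and for the bound of Levine, Ruberman and Strle in homology cobordisms. We also give a hyperbolic L-space for which these bounds are not sharp.
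\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

This paper concerns the minimal genus problem for nonorientable surfaces in L-spaces. Heegaard Floer homology is taken with $\Z_2$-coefficients, and the \emph{genus} of a closed connected nonorientable surface $F$ is $h(F)=2-\chi(F)$.

Let $Y$ be an oriented rational homology $3$-sphere and let $\alpha\in H_2(Y;\Z_2)$ be nonzero. Denote by $h(Y,\alpha)$ the least genus of a connected embedded surface representing $\alpha$. If $H_2(Y;\Z_2)\cong\Z_2$, then $\max\{0,h(Y,\alpha)-2\}$ is the $\Z_2$-Thurston norm of $\alpha$ in the sense of Jaco, Rubinstein and Tillmann \cite{JRT13}. Let $\beta\colon H_2(Y;\Z_2)\to H_1(Y;\Z)$ be the Bockstein homomorphism, and set
\[
D(Y,\alpha)=2\max_{\fraks\in\Spinc(Y)}\bigl\{d(Y,\fraks+\PD(\beta\alpha))-d(Y,\fraks)\bigr\},
\]
where $d$ is the correction term of Ozsv\'ath and Szab\'o \cite{OS03}. The rational genus bound of Ni and Wu \cite{NW14} gives
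\begin{equation}\label{eq:NW}
h(Y,\alpha)\ge D(Y,\alpha);
\end{equation}
see \cite[Theorem 1.1]{NW15} and \cite{GN}. Levine, Ruberman and Strle \cite{LRS15} proved the same bound for smooth surfaces in homology cobordisms.

Equality holds in \eqref{eq:NW} whenever $\beta\alpha$ is represented by a Floer simple knot in an L-space \cite{NW14}. In particular it holds for lens spaces, where $h$ had been computed by Bredon and Wood \cite{BW69}. The corresponding statement for all torsion classes is how Ni and Wu answered questions of Turaev \cite{Tu07} and Rasmussen on genus minimizers in lens spaces. Further L-spaces for which equality holds were found in \cite{NW15}.

For general rational homology spheres \eqref{eq:NW} is far from sharp (Example~\ref{ex:nonL}), as one expects of a bound which ignores the reduced Floer homology. For an L-space, however, the correction terms determine the whole Floer homology, and Floer homology is known to determine the ordinary Thurston norm \cite{OS04g}. This leaves two natural questions. Is \eqref{eq:NW} an equality for all L-spaces? If not, is $h(Y,\alpha)$ at least determined by the Floer homology of the L-space $Y$? We answer both in the negative.

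\subsection{L-spaces with the same Floer homology}

We say that two rational homology spheres $Y$ and $Y'$ are \emph{$d$-equivalent} if there are an isomorphism $H^2(Y;\Z)\to H^2(Y';\Z)$ and a bijection $\Spinc(Y)\to\Spinc(Y')$ which is equivariant with respect to it and preserves $d$. Two $d$-equivalent L-spaces have isomorphic $\widehat{HF}$, $HF^\pm$ and $HF^\infty$, as absolutely graded $\Z_2[U]$-modules, in corresponding spin$^c$ structures.

When $H_2(Y;\Z_2)\cong\Z_2$ we drop $\alpha$ from the notation. In this case $h(Y)$ is the least genus of any closed nonorientable surface in $Y$, and $D(Y)$ is an invariant of $d$-equivalence.

\begin{theo}\label{main theo}
For all integers $n\ge1$ and $0\le j\le n$ there is an L-space $Y_{n,j}$ with $H_2(Y_{n,j};\Z_2)\cong\Z_2$, irreducible if $n\ge2$, with the following properties:
\begin{itemize}
\item[(i)] $Y_{n,j}$ is $d$-equivalent to $Y_{n,0}$.
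\item[(ii)] $h(Y_{n,j})=n+4j$.
\item[(iii)] $D(Y_{n,j})\le n$.
\item[(iv)] Let $W$ be a topological $\Z_2$-homology cobordism from $Y_{n,j}$ to any $3$-manifold. Let $F\subset W$ be a closed connected locally flat surface with $[F]\ne0$ in $H_2(W;\Z_2)$, and let $e(F)$ be its normal Euler number. Then
\[
h(F)\ge n+4j+\tfrac12|e(F)|.
\]
\end{itemize}
\end{theo}

In particular $h(Y_{n,n})=5n$ while $D(Y_{n,n})\le n$. By (iv), the bound of Levine, Ruberman and Strle misses the minimal genus by at least $4n$ in every homology cobordism from $Y_{n,n}$.

\begin{rem}
For $n=1$ the two manifolds are
\[
Y_{1,0}=\mathbb{RP}^3\#S^3_{3/2}(T_{2,3}),\qquad Y_{1,1}=S^3_6(T_{3,4}).
\]
The first contains a projective plane, and the second contains no nonorientable surface of genus less than $5$.
\end{rem}

The proof compares correction terms with the $G$-signature of a covering involution. Both kinds of obstruction appear in \cite{LRS15}, and the second goes back to Massey \cite{Ma69}. We use the torus knot $T_{3,4}$ and the $(2,3)$-cable of the trefoil. These are a well-known pair of L-space knots with the same knot Floer homology (see Hedden \cite{He09}), and their signatures differ by $4$. We glue arbitrarily many of their exteriors so that the result is an irreducible L-space and the signature bound is attained for every choice of the knots.

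\subsection{Applications to rational genus}

Let $a\in H_1(Y;\Z)$ have order $p$. A \emph{rational Seifert surface} for a knot $K$ in the class $a$ is a connected oriented surface $S$, properly embedded in the exterior of $K$, whose boundary consists of coherently oriented parallel curves and is homologous to $pK$ in a tubular neighborhood of $K$. Turaev's function \cite{Tu07}, in the normalization of \cite{NW14,WY}, is
\[
\Theta(Y,a)=\min_{K,S}\frac{-\chi(S)}{p}.
\]
Ni and Wu \cite[Theorems 1.1 and 1.2]{NW14} proved that
\begin{equation}\label{eq:Theta}
1+\Theta(Y,a)\ge\max_{\fraks}\{d(Y,\fraks+\PD(a))-d(Y,\fraks)\},
\end{equation}
with equality if $Y$ is an L-space and $a$ contains a \emph{Floer simple} knot, that is, a knot $K$ with $\operatorname{rank}\widehat{HFK}(Y,K)=|H_1(Y;\Z)|$. See also Wu and Yang \cite[Theorem 1.1]{WY}.

\begin{cor}\label{cor:Turaev}
Let $n\ge2$, and let $a$ be the element of order two in $H_1(Y_{n,j};\Z)$. Then
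\[
1+\Theta(Y_{n,j},a)=\frac n2+2j,
\]
whereas the right-hand side of \eqref{eq:Theta} is at most $n/2$. Hence Turaev's function on an irreducible L-space is not determined by Heegaard Floer homology. For $j\ge1$ the class $a$ contains no Floer simple knot.
\end{cor}

\subsection{A hyperbolic example}

The manifolds $Y_{n,j}$ with $n\ge2$ are graph manifolds. The failure of sharpness also occurs for hyperbolic manifolds.

\begin{theo}\label{theo:hyperbolic}
The $10$-surgery $Y$ on the pretzel knot $P(-2,3,7)$ is a hyperbolic L-space with $D(Y)=3$ and $h(Y)\ge5$.
\end{theo}

We do not obtain an unbounded difference for hyperbolic manifolds, nor an unbounded ratio for any family of L-spaces.

\begin{problem}
Is $h(Y,\alpha)-D(Y,\alpha)$ unbounded on hyperbolic L-spaces? Is $h(Y,\alpha)$ bounded above by a function of $D(Y,\alpha)$ on all L-spaces?
\end{problem}

\subsection{Structure of the paper}

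In Section~\ref{sec:signature} we prove the signature bound in the sharp form that we need. In Section~\ref{sec:construction} we define the manifolds $Y_{n,j}$ and determine their minimal genera. In Section~\ref{sec:Floer} we show that they are $d$-equivalent L-spaces. Section~\ref{sec:proofs} contains the proofs of the results stated above.

\section{Genus bounds from involutions}\label{sec:signature}

\subsection{The invariant $\rho$}

Let $Z\to X$ be a double cover of closed oriented $4$-manifolds, branched along a closed locally flat surface $F$. The surface may be empty, disconnected or nonorientable. The $G$-signature theorem states that
\begin{equation}\label{eq:Gsig}
\sigma(Z)=2\sigma(X)-\tfrac12e(F).
\end{equation}
See \cite{AS68}, and \cite[Chapter 14B]{Wa99} for the topological case. Locally flat surfaces have normal bundles by \cite[Section 9.3]{FQ90}.

\begin{defi}\label{def:rho}
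Let $Y$ be a closed oriented $3$-manifold and $w\in H^1(Y;\Z_2)$. Suppose that $Y=\partial X$ for a compact oriented $4$-manifold $X$, and that the double cover of $Y$ given by $w$ extends to a double cover $Z\to X$ branched along a closed locally flat surface $F$ in the interior. Set
\[
\rho(Y,w)=\sigma(Z)-2\sigma(X)+\tfrac12e(F).
\]
\end{defi}

By \eqref{eq:Gsig} and Novikov additivity, this number does not depend on $Z\to X$. Up to sign it is the Atiyah--Singer invariant of the covering involution. It is additive under disjoint union, changes sign with the orientation, and vanishes for $w=0$.

\subsection{The signature bound}

The following is a version of the $\rho$-invariant obstruction of \cite{LRS15}. We include a proof because the additive constant matters for us.

\begin{prop}\label{prop:bound}
Let $W$ be an oriented topological $\Z_2$-homology cobordism from a rational homology sphere $Y$ to $Y'$. Let $F\subset W$ be a closed connected locally flat surface representing a nonzero class $\alpha\in H_2(Y;\Z_2)\cong H_2(W;\Z_2)$, and put $w=\PD(\alpha)\in H^1(Y;\Z_2)$. Then $F$ is nonorientable and
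\[
h(F)\ge|\rho(Y,w)|+\tfrac12|e(F)|+1 .
\]
\end{prop}

\begin{proof}
The groups $H_*(W,Y;\Z)$ are finite of odd order, and $H_2(Y;\Z)=0$. So $H_2(W;\Z)$ is finite of odd order, and $F$ is nonorientable. Moreover $\sigma(W)=\chi(W)=0$, and $Y'$ is a rational homology sphere.

For a mod $2$ cohomology class $m$ of degree one, write $\Z^m$ and $\Q^m$ for the associated local systems of rank one. Since $\Z^m\otimes\Z_2=\Z_2$, the universal coefficient theorem gives
\begin{equation}\label{eq:UCT}
\dim H_k(A,B;\Q^m)\le\dim H_k(A,B;\Z_2)
\end{equation}
for every pair $(A,B)$ of compact manifolds.

Let $\hat w\in H^1(W;\Z_2)$ be the extension of $w$, and put $w'=\hat w|_{Y'}$. By \eqref{eq:UCT}, the rational homology of the double cover of $W$ given by $\hat w$ comes from its boundary. Its signature is therefore zero, and
\begin{equation}\label{eq:rhoinv}
\rho(Y',w')=\rho(Y,w).
\end{equation}
The coboundary $H^1(\partial W;\Z_2)\to H^2(W,\partial W;\Z_2)$ is dual to the map $H_2(\partial W;\Z_2)\to H_2(W;\Z_2)$. It sends $(w,0)$ to $\PD[F]$ and kills $(w,w')$. Hence $w'$ is the unique class on $Y'$ whose coboundary is $\PD[F]$.

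Let $V$ be the exterior of $F$. The sequence of the triple $(W,V,Y)$ and the Thom isomorphism give
\[
H^1(V,Y;\Z_2)\cong H^2(W,V;\Z_2)\cong\Z_2 .
\]
The generator $m$ is nonzero on the meridian of $F$ and vanishes on $Y$. Comparing with the triple $(W,\partial W,Y)$, we see that $m|_{Y'}$ has coboundary $\PD[F]$, so $m|_{Y'}=w'$. Let $Z\to W$ be the branched double cover defined by $m$. Definition~\ref{def:rho} and \eqref{eq:rhoinv} give
\begin{equation}\label{eq:sigZ}
\sigma(Z)=\rho(Y,w)-\tfrac12e(F).
\end{equation}

We now compute $b_2(Z)$. The invariant part of $H_2(Z;\Q)$ is $H_2(W;\Q)=0$. The anti-invariant part is $H_2(V;\Q^m)$, because the normal circle bundle of $F$ is acyclic with $\Q^m$-coefficients. Consider the exact sequence
\[
0=H_1(Y;\Q)\to H_1(V;\Q^m)\to H_1(V,Y;\Q^m)\to H_0(Y;\Q)\to H_0(V;\Q^m)=0.
\]
The middle term has dimension at most one by \eqref{eq:UCT}, so $H_1(V;\Q^m)=0$. The only component of $\partial V$ on which $m$ vanishes is $Y$. It follows that
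\[
H_1(V,\partial V;\Q^m)\cong H_0(\partial V;\Q^m)\cong\Q,
\]
and by duality $\dim H_3(V;\Q^m)=1$. Since $\chi(V)=-\chi(F)=h(F)-2$, we obtain $b_2(Z)=h(F)-1$. By \eqref{eq:sigZ},
\[
\bigl|\rho(Y,w)-\tfrac12e(F)\bigr|\le h(F)-1.
\]

Finally, regard $W$ as a cobordism from $-Y'$ to $-Y$. This does not change $e(F)$, and by \eqref{eq:rhoinv} it replaces $\rho(Y,w)$ by its negative. The two resulting inequalities prove the proposition.
\end{proof}

\subsection{Surgeries on knots}

Our convention for the knot signature is $\sigma(T_{2,3})=-2$. Let $X_p(K)$ be the trace of $p$-surgery on a knot $K$, where $p$ is positive and even. Let $F_K\subset X_p(K)$ be the union of the core of the $2$-handle and a Seifert surface pushed into $B^4$. Then $e(F_K)=p$, and there is a double cover $Z_p(K)\to X_p(K)$ branched along $F_K$.

\begin{lem}\label{lem:trace}
The anti-invariant part of $H_2(Z_p(K);\Q)$ has signature $\sigma(K)$. Consequently, for the nonzero class $w\in H^1(S^3_p(K);\Z_2)$,
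\[
\rho(S^3_p(K),w)=\sigma(K)+\frac p2-1 .
\]
\end{lem}

\begin{proof}
Let $Z_0$ be the double cover of $B^4$ branched along the Seifert surface. Its boundary is a rational homology sphere, the covering involution acts as $-1$ on $H_2(Z_0;\Q)$, and $\sigma(Z_0)=\sigma(K)$ by \cite{KT76}. The manifold $Z_p(K)$ is obtained from $Z_0$ by attaching one $2$-handle. This adds one dimension to $H_2$, which is accounted for by the invariant part $H_2(X_p(K);\Q)$. Thus the anti-invariant part is $H_2(Z_0;\Q)$, and $\sigma(Z_p(K))=1+\sigma(K)$. Now apply Definition~\ref{def:rho}.
\end{proof}

\begin{ex}\label{ex:nonL}
Let $Y$ be the $2$-surgery on the mirror of $T_{2,2k+1}$, where $k\ge1$. It has the correction terms of $\mathbb{RP}^3$, so $D(Y)=1$. Proposition~\ref{prop:bound} and Lemma~\ref{lem:trace} give $h(Y)\ge2k+1$. These manifolds are not L-spaces.
\end{ex}

\section{The manifolds $Y_{n,j}$}\label{sec:construction}

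\subsection{A plumbing of knot traces}

Let $K_1,\dots,K_n$ be knots in $S^3$. Take the trivial disk bundle $S^2\times D^2$, and disk bundles $A_1,\dots,A_n$ over $S^2$ of Euler number $3$. Plumb each $A_i$ once to $S^2\times D^2$. Then plumb the trace $X_6(K_i)$ once to $A_i$, using a disk in the core of its $2$-handle. Call the resulting simply connected $4$-manifold $X$, and put
\[
Y(K_1,\dots,K_n)=\partial X.
\]
Equivalently, $\partial X$ is surgery on the link consisting of a $0$-framed unknot, $n$ meridians of it with framing $3$, and a $6$-framed copy of $K_i$ clasped once with the $i$th meridian.

Each leg of the plumbing contributes the positive definite block $\left(\begin{smallmatrix}3&1\\1&6\end{smallmatrix}\right)$, of determinant $17$, to the intersection form. Splitting off these blocks over $\Q$ leaves the form $\langle-6n/17\rangle$. Therefore $\partial X$ is a rational homology sphere, and
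\begin{equation}\label{eq:sigX}
\sigma(X)=2n-1.
\end{equation}
Let $f$, $a_i$ and $\mu_i$ be the meridians of the three kinds of link components. They generate $H_1(\partial X;\Z)$, subject to the relations
\[
\sum_i a_i=0,\qquad f+3a_i+\mu_i=0,\qquad a_i+6\mu_i=0.
\]
Reducing mod $2$ shows that $H_2(\partial X;\Z_2)\cong H^1(\partial X;\Z_2)\cong\Z_2$. We write $w$ for the nonzero cohomology class.

Let $P$ be the sphere with $n$ open disks removed. Let $E(K_i)$ be the exterior of $K_i$, with meridian $\mu_i$ and Seifert longitude $\lambda_i$. Each $A_i$ contributes a copy of $T^2\times I$ to $\partial X$. Collapsing these gives
\begin{equation}\label{eq:decomp}
Y(K_1,\dots,K_n)=(P\times S^1)\cup E(K_1)\cup\dots\cup E(K_n).
\end{equation}
With suitable orientations, the $i$th boundary circle $s_i$ of $P\times\{\mathrm{pt}\}$ and the fiber $f=\{\mathrm{pt}\}\times S^1$ are identified with
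\begin{equation}\label{eq:gluing}
s_i=6\mu_i+\lambda_i,\qquad f=3s_i-\mu_i=17\mu_i+3\lambda_i .
\end{equation}
Indeed, plumbing exchanges base and fiber, so both $s_i$ and the framing curve of $K_i$ are identified with the circle fiber $-a_i$ of $A_i$. The relation $f+3a_i+\mu_i=0$ already holds in $T^2\times I$.

Let $T=T_{3,4}$, and let $C$ be the $(2,3)$-cable of the right-handed trefoil, where $2$ is the winding number. By the signature formulas for torus knots and satellites \cite{Li79},
\begin{equation}\label{eq:knotsig}
\sigma(T)=-6,\qquad\sigma(C)=\sigma(T_{2,3})=-2 .
\end{equation}

\begin{defi}
Let $Y_{n,j}=Y(K_1,\dots,K_n)$, where $K_i=T$ for $i\le j$ and $K_i=C$ for $i>j$.
\end{defi}

For $n\ge2$ all the pieces in \eqref{eq:decomp} are irreducible with incompressible boundary, so $Y_{n,j}$ is irreducible.

\subsection{Calculation of $\rho$}

\begin{lem}\label{lem:rho}
We have
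\[
\rho(Y(K_1,\dots,K_n),w)=n+1+\sum_{i=1}^n\sigma(K_i).
\]
In particular, $\rho(Y_{n,j},w)=1-n-4j$.
\end{lem}

\begin{proof}
Let $F\subset X$ be the disjoint union of the sphere $S^2\times\{0\}$ and the surfaces $F_{K_1},\dots,F_{K_n}$. Then $e(F)=6n$. The intersection numbers of $F$ with $S^2\times\{0\}$, with the zero section of $A_i$, and with $F_{K_i}$ are $0$, $2$ and $6$. Since $X$ is simply connected, $[F]=0$ in $H_2(X,\partial X;\Z_2)$. So there is a double cover $Z\to X$ branched along $F$. It is nontrivial on $f$, which is a meridian of $S^2\times\{0\}$, and hence it restricts on $\partial X$ to the cover given by $w$.

Each plumbing region $D^2\times D^2$ meets $F$ in one standard disk, so its preimage is a $4$-ball. Thus $H_2(Z;\Q)$ is equivariantly the direct sum of the second homology groups of the preimages of the plumbed pieces.

The preimage of $S^2\times D^2$ is a disk bundle over $S^2$. So is the preimage of $A_i$, which is branched along two fibers. Neither has anti-invariant second homology. The preimages of the traces are disjoint copies of the manifolds $Z_6(K_i)$. By Lemma~\ref{lem:trace},
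\[
\sigma(Z)=\sigma(X)+\sum_i\sigma(K_i).
\]
Definition~\ref{def:rho} and \eqref{eq:sigX} now give
\[
\rho=\sum_i\sigma(K_i)-(2n-1)+3n .
\]
For $Y_{n,j}$ the sum of the signatures is $-2n-4j$ by \eqref{eq:knotsig}.
\end{proof}

\subsection{Surfaces of minimal genus}

\begin{prop}\label{prop:genus}
We have $h(Y_{n,j})=n+4j$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:bound}, applied to $Y_{n,j}\times[0,1]$, and Lemma~\ref{lem:rho} give $h(Y_{n,j})\ge n+4j$. We construct a surface of this genus.

The cable $C$ bounds a M\"obius band whose core is the trefoil. Its boundary slope is the cabling slope $6$.

The knot $T$ lies on the boundary of an unknotted solid torus, around which it winds four times. In this solid torus it bounds a once-punctured Klein bottle \cite{BW69}, whose boundary slope is the torus framing $12$. Take the boundary connected sum with three unknotted M\"obius bands of boundary slope $-2$. The result is a spanning surface for $T$ with first Betti number $5$ and boundary slope $6$.

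By \eqref{eq:gluing}, these spanning surfaces $S_i\subset E(K_i)$ cap off $P\times\{\mathrm{pt}\}$. We obtain a closed connected nonorientable surface in $Y_{n,j}$ of Euler characteristic
\[
(2-n)+\sum_i(1-b_1(S_i))=2-\bigl((n-j)+5j\bigr).
\]
Its genus is $n+4j$.
\end{proof}

\section{Heegaard Floer homology of $Y_{n,j}$}\label{sec:Floer}

\subsection{The L-space property}

We use two standard facts about a nontrivial knot $K$ with a positive L-space surgery. First, its L-space slopes form the interval $[2g(K)-1,\infty]$ \cite{OS11}. Second, its knot Floer complex $CFK^\infty(K)$ is determined by its Alexander polynomial \cite{OS05l}.

The torus knot $T$ has a positive lens space surgery. The $(p,q)$-cable of a knot $K$ as above has a positive L-space surgery whenever $q/p\ge2g(K)-1$ \cite{He09}, and this applies to $C$. Both $T$ and $C$ have genus $3$, and
\[
\Delta_C(t)=(t^2-1+t^{-2})(t-1+t^{-1})=t^3-t^2+1-t^{-2}+t^{-3}=\Delta_T(t).
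\]
Therefore
\begin{equation}\label{eq:CFK}
CFK^\infty(T)\simeq CFK^\infty(C),
\end{equation}
and both knots have the L-space slopes $[5,\infty]$.

We also need one direction of the L-space gluing theorem.

\begin{theo}[\cite{RR17,HRRW20,HRW24}]\label{theo:gluing}
Let $M_1$ and $M_2$ be rational homology solid tori with incompressible boundary, glued along their boundaries. Suppose that every slope on the common torus lies in the interior of the set of L-space filling slopes of $M_1$, or in the interior of that of $M_2$. Then $M_1\cup M_2$ is an L-space.
\end{theo}

The conclusion also holds if $M_1$ is a solid torus. In that case the meridian of $M_1$ is not an L-space slope of $M_1$, so it is one of $M_2$.

\begin{prop}\label{prop:Lspace}
The manifold $Y_{n,j}$ is an L-space.
\end{prop}

\begin{proof}
On the $i$th boundary torus of $P\times S^1$, label the slope of $s_i-\gamma f$ by $\gamma\in\Q\cup\{\infty\}$. By \eqref{eq:gluing},
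\[
r\mu_i+\lambda_i=(3r-17)s_i-(r-6)f .
\]
So the slope $r$ of $K_i$ has the label
\[
\gamma=\Bigl(3-\frac1{6-r}\Bigr)^{-1}.
\]
The slopes outside the open interval $(5,\infty)$ are those with $6-r\in[1,\infty]$. They have labels $\gamma\in[\frac13,\frac12]$.

We prove the following statement by induction on $k$, for $0\le k\le n$.
\begin{quote}
Glue $E(K_1),\dots,E(K_k)$ to $P\times S^1$ as in \eqref{eq:gluing}, and fill the other boundary tori along any positive rational slopes $\gamma_{k+1},\dots,\gamma_n$. Then the result is an L-space.
\end{quote}

For $k=0$ the manifold is surgery on a $0$-framed unknot and $n$ meridians with coefficients $1/\gamma_i>0$. It is the branched double cover of the closure of a sum of rational tangles of the same sign. This link has a connected alternating diagram, so the manifold is an L-space by \cite{OS05b}.

Assume the statement for $k-1$. Let $N$ be the complement of $E(K_k)$ in the manifold under consideration. By the inductive hypothesis, every filling of $N$ with $\gamma>0$ is an L-space. In particular $N$ is a rational homology solid torus, and $[\frac13,\frac12]$ lies in the interior of its set of L-space slopes. Every other slope lies in the interior of the set of L-space slopes of $E(K_k)$.

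The manifold $N$ is either Seifert fibered over a disk, or a union of a Seifert manifold and knot exteriors along incompressible tori. Hence it is a solid torus or has incompressible boundary. Theorem~\ref{theo:gluing} and the comment following it complete the induction. The case $k=n$ is the proposition.
\end{proof}

\subsection{Correction terms and local knots}

For a closed oriented $3$-manifold $M$ with $b_1(M)=1$ and a torsion spin$^c$ structure $\frakt$, let $\dbot(M,\frakt)$ be the bottom correction term. We recall three properties from \cite[Proposition 4.12 and Theorem 9.15]{OS03}; see also \cite[Section 3]{LRS15}.
\begin{itemize}
\item[(a)] If $Y$ is a rational homology sphere, then $\dbot(M\#Y,\frakt\#\fraks)=\dbot(M,\frakt)+d(Y,\fraks)$.
\item[(b)] For a knot $J$ in $S^3$,
\[
\dbot(S^3_0(J))=d(S^3_{-1}(J))-\tfrac12,\qquad \dbot(-S^3_0(J))=-d(S^3_{1}(J))-\tfrac12 .
\]
\item[(c)] Suppose that $(M,\frakt)$ bounds a smooth compact spin$^c$ $4$-manifold with $b_1=0$, vanishing intersection form and torsion first Chern class. Then $\dbot(M,\frakt)\ge-\frac12$.
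\end{itemize}

The next lemma is in the spirit of the invariance of $\nu^+$-equivalence under satellite operations, due to Kim and Park \cite{KP18}. The cobordism in its proof is the one used by Cochran, Harvey and Leidy \cite{CHL09}.

\begin{lem}\label{lem:local}
Let $Y$ be a rational homology sphere given by surgery on a framed link. Let $Y^J$ be obtained by tying a local knot $J$ into one component, keeping the framings. If $d(S^3_1(J))=d(S^3_{-1}(J))=0$, then $Y^J$ is $d$-equivalent to $Y$.
\end{lem}

\begin{proof}
Let $c\subset Y$ be a meridian of the chosen component, with tubular neighborhood $\nu$. Then $Y^J$ is obtained from $Y$ by replacing $\nu$ with $E(J)$, in such a way that the meridian of $\nu$ is identified with the longitude of $J$. Form $U$ from $Y\times[0,1]$ and $S^3_0(J)\times[0,1]$ by identifying $\nu\times\{1\}$ with the surgery solid torus in $S^3_0(J)\times\{1\}$. Then
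\[
\partial U=Y^J\sqcup-Y\sqcup-S^3_0(J).
\]

The core of the surgery solid torus generates $H_1(S^3_0(J);\Z)$. By the Mayer--Vietoris sequence, the inclusions induce isomorphisms
\[
H_1(Y;\Z)\cong H_1(U;\Z),\qquad H_2(S^3_0(J);\Z)\cong H_2(U;\Z).
\]
In particular $b_1(U)=0$, and the intersection form of $U$ vanishes. Up to homotopy, $U$ is obtained from $Y^J$ by attaching a $2$-cell along the null-homologous longitude of $J$, and then a $3$-cell. Hence $H_1(Y^J;\Z)\to H_1(U;\Z)$ is also an isomorphism.

By the universal coefficient theorem, $H^2(U;\Z)\to H^2(S^3_0(J);\Z)$ is onto, with kernel the torsion subgroup. This subgroup restricts isomorphically to $H^2(Y;\Z)$ and to $H^2(Y^J;\Z)$. Thus the torsion spin$^c$ structures on $U$ restrict bijectively to $\Spinc(Y)$ and to $\Spinc(Y^J)$. This defines an equivariant bijection $\fraks\mapsto\fraks^J$.

Remove from $U$ neighborhoods of two arcs which join its three boundary components. The resulting manifold still has $b_1=0$ and vanishing intersection form, and its boundary is $Y^J\#(-Y)\#(-S^3_0(J))$. By (b) and the hypothesis, $\dbot(\pm S^3_0(J))=-\frac12$. Properties (a) and (c) give
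\[
d(Y^J,\fraks^J)-d(Y,\fraks)-\tfrac12\ge-\tfrac12 .
\]
Reversing the orientation of $U$ gives the opposite inequality between the two correction terms.
\end{proof}

\begin{prop}\label{prop:dequiv}
For $0\le j<n$, the manifolds $Y_{n,j}$ and $Y_{n,j+1}$ are $d$-equivalent.
\end{prop}

\begin{proof}
Write $-K$ for the concordance inverse of a knot $K$, and put $J=T\#(-C)$. By \eqref{eq:CFK} and the formulas for mirrors and connected sums \cite{OS04k},
\[
CFK^\infty(J)\simeq CFK^\infty(T\#(-T)).
\]
The correction terms of the $(\pm1)$-surgeries on a knot depend only on this complex \cite{OS11}, and $T\#(-T)$ is slice. Hence $d(S^3_{\pm1}(J))=0$.

Tie $J$ into the component $K_{j+1}=C$ of the surgery diagram of $Y_{n,j}$. By Lemma~\ref{lem:local}, the resulting manifold is $d$-equivalent to $Y_{n,j}$. The knot $C\#J$ is smoothly concordant to $T$, so the new framed link is concordant to that of $Y_{n,j+1}$. The two surgeries are therefore smoothly $\Z$-homology cobordant, and hence $d$-equivalent \cite{OS03}.
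\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main theo}]
We saw in Section~\ref{sec:construction} that $H_2(Y_{n,j};\Z_2)\cong\Z_2$ and that $Y_{n,j}$ is irreducible for $n\ge2$. It is an L-space by Proposition~\ref{prop:Lspace}. Property (i) follows from Proposition~\ref{prop:dequiv}, and property (ii) is Proposition~\ref{prop:genus}. By (i), (ii) and \eqref{eq:NW},
\[
D(Y_{n,j})=D(Y_{n,0})\le h(Y_{n,0})=n,
\]
which is (iii). Property (iv) follows from Proposition~\ref{prop:bound} and Lemma~\ref{lem:rho}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Turaev}]
Put $Y=Y_{n,j}$. The unique element $a$ of order two is the Bockstein of the nonzero class in $H_2(Y;\Z_2)$. We recall the standard argument (compare \cite{NW15,LRS15}) that
\begin{equation}\label{eq:Thetah}
2\Theta(Y,a)=h(Y)-2 .
\end{equation}

Let $S$ be a rational Seifert surface for a knot $K$ in the class $a$. Its boundary bounds an annulus or a M\"obius band with core $K$. The union is a closed connected surface $F$ with $\chi(F)=\chi(S)$ and $\beta[F]=a$. Hence $-\chi(S)\ge h(Y)-2$.

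Conversely, let $F\subset Y$ be a nonorientable surface of genus $h(Y)$. Choose a simple closed curve $K\subset F$ whose complement is connected and orientable. Then $[K]=\beta[F]=a$, and the part of $F$ in the exterior of $K$ is a rational Seifert surface with Euler characteristic $\chi(F)$. This proves \eqref{eq:Thetah}.

The right-hand side of \eqref{eq:Theta} is $D(Y)/2$. The corollary now follows from Theorem~\ref{main theo} and the equality case of \eqref{eq:Theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:hyperbolic}]
The knot $K=P(-2,3,7)$ is hyperbolic, and its nontrivial exceptional slopes are $16$, $17$, $18$, $37/2$, $19$ and $20$ (see \cite{MP06}). So $Y=S^3_{10}(K)$ is hyperbolic. The $18$-surgery is a lens space and $g(K)=5$, so $Y$ is an L-space.

We have $\sigma(K)=-8$. Lemma~\ref{lem:trace} gives $\rho(Y,w)=-4$, and hence $h(Y)\ge5$ by Proposition~\ref{prop:bound}.

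The Alexander polynomial of $K$ is
\[
\sum_ic_it^i=t^5-t^4+t^2-t+1-t^{-1}+t^{-2}-t^{-4}+t^{-5}.
\]
Its torsion coefficients $t_i=\sum_{k\ge1}k\,c_{i+k}$ are $2,2,1,1,1,0$ for $i=0,\dots,5$. By \cite[Theorem 1.2]{OS11}, under the usual affine identification $\Spinc(Y)\cong\Z/10$,
\[
d(Y,i)=\frac{(10-2|i|)^2-10}{40}-2t_{|i|}\qquad(|i|\le5).
\]
The values are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
|i|&0&1&2&3&4&5\\\hline
d(Y,i)&-\frac74&-\frac{53}{20}&-\frac{27}{20}&-\frac{37}{20}&-\frac{43}{20}&-\frac14
\end{array}
\]
Adding the element of order two exchanges $|i|$ and $5-|i|$. The resulting differences are $\pm\frac32$ and $\pm\frac12$. Therefore $D(Y)=3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS68} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators. III}, Ann. of Math. \textbf{87} (1968).

\bibitem{BW69} G.~E. Bredon and J.~W. Wood, \emph{Non-orientable surfaces in orientable 3-manifolds}, Invent. Math. \textbf{7} (1969).

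\bibitem{CHL09} T.~D. Cochran, S. Harvey and C. Leidy, \emph{Knot concordance and higher-order Blanchfield duality}, Geom. Topol. \textbf{13} (2009).

\bibitem{FQ90} M.~H. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{GN} J.~E. Greene and Y. Ni, \emph{Non-simple genus minimizers in lens spaces}, preprint (2013).

\bibitem{HRRW20} J. Hanselman, J. Rasmussen, S.~D. Rasmussen and L. Watson, \emph{L-spaces, taut foliations, and graph manifolds}, Compos. Math. \textbf{156} (2020).

\bibitem{HRW24} J. Hanselman, J. Rasmussen and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem{He09} M. Hedden, \emph{On knot Floer homology and cabling. II}, Int. Math. Res. Not. (2009).

\bibitem{JRT13} W. Jaco, J.~H. Rubinstein and S. Tillmann, \emph{$\Z_2$-Thurston norm and complexity of 3-manifolds}, Math. Ann. \textbf{356} (2013).

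\bibitem{KT76} L.~H. Kauffman and L.~R. Taylor, \emph{Signature of links}, Trans. Amer. Math. Soc. \textbf{216} (1976).

\bibitem{KP18} M.~H. Kim and K. Park, \emph{An infinite-rank summand of knots with trivial Alexander polynomial}, J. Symplectic Geom. \textbf{16} (2018).

\bibitem{LRS15} A.~S. Levine, D. Ruberman and S. Strle, \emph{Nonorientable surfaces in homology cobordisms}, with an appendix by I.~M. Gessel, Geom. Topol. \textbf{19} (2015), 439--494.

\bibitem{Li79} R.~A. Litherland, \emph{Signatures of iterated torus knots}, Topology of low-dimensional manifolds, Lecture Notes in Math. \textbf{722}, Springer, 1979.

\bibitem{MP06} B. Martelli and C. Petronio, \emph{Dehn filling of the ``magic'' 3-manifold}, Comm. Anal. Geom. \textbf{14} (2006).

\bibitem{Ma69} W.~S. Massey, \emph{Proof of a conjecture of Whitney}, Pacific J. Math. \textbf{31} (1969).

\bibitem{NW14} Y. Ni and Z. Wu, \emph{Heegaard Floer correction terms and rational genus bounds}, Adv. Math. \textbf{267} (2014).

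\bibitem{NW15} Y. Ni and Z. Wu, \emph{Correction terms, $\Z_2$-Thurston norm, and triangulations}, Topology Appl. \textbf{194} (2015).

\bibitem{OS03} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003).

\bibitem{OS04g} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004).

\bibitem{OS04k} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004).

\bibitem{OS05l} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005).

\bibitem{OS05b} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005).

\bibitem{OS11} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011).

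\bibitem{RR17} J. Rasmussen and S.~D. Rasmussen, \emph{Floer simple manifolds and L-space intervals}, Adv. Math. \textbf{322} (2017).

\bibitem{Tu07} V. Turaev, \emph{A function on the homology of 3-manifolds}, Algebr. Geom. Topol. \textbf{7} (2007).

\bibitem{Wa99} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, second edition, Amer. Math. Soc., 1999.

\bibitem{WY} Z. Wu and J. Yang, \emph{Rational genus and Heegaard Floer homology}, arXiv:2307.06807.

\end{thebibliography}

\end{document}
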